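\documentclass[letterpaper,12pt]{article}
\usepackage{palatino}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\uc}{\text{\sc uc}}

\title{A complete classification of actions in the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vir\'ag and Wu identified the finite top lines of actions in the Airy line ensemble $\cA$. We classify the actions themselves, on all lines and with no finiteness or regularity assumption. Almost surely, every action other than the constant $+\infty$ has exactly one representation
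$$T(y,k)=\sup_{x\ge0}\,[f(x)+T^x(y,k)]\vee(\cA(y,k)+c_k)\vee b(y)$$
with $(f,c,b)$ in an explicit set of boundary data. Here $T^x$ is the Busemann function in direction $x$. Thus an action remembers its whole initial condition $f$. A finite top line, by contrast, determines the action only when it is a narrow wedge solution started at some $x>0$. We also prove a positive temperature version for the KPZ line ensemble, with $f$ replaced by a measure.
\end{abstract}

\section{Introduction}

The Airy sheet $\cS$ was constructed by \citet{DOV} through last passage percolation in the parabolic Airy line ensemble $\cA$. \citet{VW} recast this construction in terms of a local equation, and used it to give short proofs of convergence to the Airy sheet. They call $T:\R\times\N\to[-\infty,\infty]$ an {\bf action} if for all $y<y'$ and $k\in\N$,
\begin{equation}\label{e:action}
T(y',k)=\bigl(T(y,k)+\cA(y',k)-\cA(y,k)\bigr)\vee\sup_{z\in[y,y']}\bigl(T(z,k+1)+\cA(y',k)-\cA(z,k)\bigr).
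\end{equation}
Write $\uc_+$ for the upper semicontinuous functions $[0,\infty)\to[-\infty,\infty)$. Their main result, \citet[Theorem 1.1]{VW}, says that almost surely a real-valued function is the top line $T(\cdot,1)$ of an action if and only if it has the form
$$\cS(f,y)=\sup_{x\ge0}\,[f(x)+\cS(x,y)],\qquad f\in\uc_+.$$

That theorem describes one line of $T$, it assumes that this line is finite, and the function $f$ in it is far from unique. Our goal is to find all solutions of \eqref{e:action} and to list each of them once.

The basic solutions are the {\bf Busemann functions} $T^x$, $x\ge0$. They are given by
\begin{equation}\label{e:Tx}
T^x(q)=\cS(x,0)+\lim_{n\to\infty}\bigl[\cA(p_n\to q)-\cA(p_n\to(0,1))\bigr],
\end{equation}
where $\cA(p\to q)$ is the last passage value and $p_n=(z_n,m_n)$ is any sequence with $z_n\to-\infty$, $m_n\to\infty$ and $m_n/(2z_n^2)\to x$. Almost surely the limit exists for all $x$ and all such sequences, and we have $T^x(\cdot,1)=\cS(x,\cdot)$ and $T^0=\cA$; see Proposition~\ref{p:busemann}.

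There are also two degenerate families of solutions. The first is $\cA(y,k)+c_k$ with $c_k$ nonincreasing. For the second, call $b:\R\to[-\infty,\infty]$ a {\bf wall} if $b(y)>-\infty$ implies $b(y')=+\infty$ for all $y'>y$. A wall jumps from $-\infty$ to $+\infty$ at some $a\in[-\infty,\infty]$, and $b(a)$ is arbitrary when $a$ is finite. We call $(f,c,b)$ {\bf boundary data} if
\begin{itemize}
\item $f\in\uc_+$;
\item $c_1\ge c_2\ge\cdots$ is a sequence in $[-\infty,\infty]$ with limit $f(0)$;
\item $b\not\equiv+\infty$ is a wall, and $\limsup_{x\to\infty}[f(x)+\cS(x,y)]\le b(y)$ for all $y\in\R$.
\end{itemize}

\begin{theorem}\label{t:main}
Almost surely, the formula
\begin{equation}\label{e:main}
T(y,k)=\sup_{x\ge0}\,[f(x)+T^x(y,k)]\vee\bigl(\cA(y,k)+c_k\bigr)\vee b(y)
\end{equation}
defines a bijection from the set of boundary data onto the set of all actions other than the constant $+\infty$. Its inverse is
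\begin{equation}\label{e:inverse}
f(x)=\inf_{\R\times\N}(T-T^x),\qquad c_k=\lim_{y\to-\infty}[T(y,k)-\cA(y,k)],\qquad b(y)=\lim_{k\to\infty}T(y,k).
\end{equation}
\end{theorem}

The theorem of Vir\'ag and Wu is obtained by taking $k=1$, $c_1<\infty$ and $b\equiv-\infty$. The KPZ evolution $f\mapsto\cS(f,\cdot)$ loses information about $f$. Theorem~\ref{t:main} shows that all of this information is kept in the lower lines.

Vir\'ag and Wu single out the direction $x$ by the growth condition
\begin{equation}\label{e:growth}
\liminf_{y\to\infty}\frac{T(y,1)+y^2}{y}\le2x,\qquad\liminf_{y\to-\infty}\frac{T(y,1)+y^2}{-y}\le-2x.
\end{equation}
They prove that it determines a finite top line up to an additive constant. We show that it determines the whole action when $x>0$, and that this is the only case in which a finite top line suffices.

\begin{corollary}\label{c:unique}
Almost surely, the following are equivalent for every action $T$ with a real-valued top line.
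\begin{itemize}
\item[(a)] No other action has the same top line.
\item[(b)] The growth condition \eqref{e:growth} holds for some $x>0$.
\item[(c)] $T=T^x+C$ for some $x>0$ and $C\in\R$.
\end{itemize}
Condition \eqref{e:growth} holds with $x=0$ if and only if $T(y,k)=\cA(y,k)+c_k$ for a nonincreasing sequence $c$.
\end{corollary}

The classification has a counterpart at positive temperature. Fix $t>0$. Let $\cH$ be the KPZ$_t$ line ensemble and $\cS_t$ the KPZ sheet, coupled as in \citet{Wu}. A {\bf polymer action} is a function $T:\R\times\N\to[-\infty,\infty]$ such that for all $y<y'$ and $k\in\N$,
\begin{equation}\label{e:polymer}
e^{T(y',k)}=e^{T(y,k)+\cH(y',k)-\cH(y,k)}+\int_y^{y'}e^{T(z,k+1)+\cH(y',k)-\cH(z,k)}\,dz.
\end{equation}
We write $\cH(p\Rightarrow q)$ for the polymer free energy from $p$ to $q$ in $\cH$.

\begin{theorem}\label{t:kpz}
Almost surely the following holds. For each $x\ge0$, exactly one polymer action $T_t^x$ has top line $\cS_t(x,\cdot)$. Consider the pairs $(\mu,a)$ where $a\in(-\infty,\infty]$ and $\mu$ is a Borel measure on $[0,\infty)$ with $\int e^{\cS_t(x,y)}\mu(dx)<\infty$ for all $y<a$. Then
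\begin{equation}\label{e:kpz}
T(y,k)=\log\int e^{T_t^x(y,k)}\mu(dx)\quad\text{for }y\le a,\qquad T(y,k)=+\infty\quad\text{for }y>a
\end{equation}
is a bijection from these pairs onto the polymer actions whose top line is not identically $+\infty$. Moreover, for every $y<a$, the image of the measure
$$\mathbf 1_{\{z<y\}}\,e^{T(z,m+1)+\cH((z,m)\Rightarrow(y,1))}\,dz$$
under $z\mapsto mt/(y-z)$ converges weakly to $\mathbf 1_{\{x>0\}}e^{\cS_t(x,y)}\mu(dx)$ as $m\to\infty$.
\end{theorem}

Busemann limits on the lower lines of $\cA$ appear for fixed directions in \citet{SV} and \citet{GH}. \citet{TS} prove that they are H\"older continuous in the direction, and study exceptional directions of geodesics. Proposition~\ref{p:busemann} overlaps with these results. We prove it here because we need all directions $x\ge0$ and all sequences on one event. The comparison argument on the top line is adapted from \citet{VW}.

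Abstract representations of max-plus harmonic functions are due to \citet{AGW}. Our use of almost optimal sequences, and the formula for $f$ in \eqref{e:inverse}, follow that theory. The work specific to $\cA$ is to identify the boundary, including its two degenerate ends, and to prove that the representation is unique. Eternal solutions in a different environment, the directed landscape, were classified by \citet{BBS} and \citet{RS}. There, exceptional directions carry two Busemann functions, whereas in $\cA$ every direction $x\in(0,\infty)$ carries one. Theorem~\ref{t:kpz} is a random version of Bernstein's theorem on absolutely monotone functions and of Post--Widder inversion, and its proof follows the classical pattern; see \citet{Widder} and \citet{KZ}.

Section~\ref{s:basics} rewrites the recursion in terms of gaps and lists the probabilistic inputs. Section~\ref{s:busemann} constructs the Busemann functions. Theorem~\ref{t:main} and Corollary~\ref{c:unique} are proved in Section~\ref{s:airy}, and Theorem~\ref{t:kpz} in Section~\ref{s:kpz}. In Section~\ref{s:appl} we describe all infinite geodesics and express $T^x$ through the extended Airy sheet.

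\section{Basics of actions and gaps}\label{s:basics}

This section prepares the tools for the classification. The main ones are the inequality \eqref{e:optimal} for optimal sequences and Lemma~\ref{l:wall} on walls.

\subsection{Reduced actions and last passage values}

The lines of $\cA$ are continuous and strictly ordered. Put
$$g_k(y)=\cA(y,k)-\cA(y,k+1)>0,\qquad G(y,k)=\cA(y,1)-\cA(y,k).$$
Then $T$ is an action if and only if $U=T-\cA$ satisfies
\begin{equation}\label{e:reduced}
U(y',k)=U(y,k)\vee\sup_{z\in[y,y']}\bigl(U(z,k+1)-g_k(z)\bigr),\qquad y<y',\ k\in\N.
\end{equation}
We call such a function $U$ a {\bf reduced action}. It is nondecreasing in $y$. Since suprema commute, any supremum of reduced actions is a reduced action.

For $p=(z,m)$ and $q=(y,k)$, write $p\preceq q$ if $z\le y$ and $m\ge k$. A path from $p$ to $q$ is given by times $z\le s_{m-1}\le\dots\le s_k\le y$, where $s_j$ is the time of the jump from line $j+1$ to line $j$. Its length is the sum of the increments of $\cA$ along its horizontal pieces, and $\cA(p\to q)$ is the maximal length. Regrouping the sum gives the familiar gap formula
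\begin{equation}\label{e:V}
V_p(q):=\cA(p\to q)+\cA(p)-\cA(q)=-\min_{z\le s_{m-1}\le\dots\le s_k\le y}\ \sum_{j=k}^{m-1}g_j(s_j)\le0.
\end{equation}
This quantity is nondecreasing in $y$ and nonincreasing in $z$. The function $V_p$ satisfies \eqref{e:reduced} for $y\ge z$ and $k<m$. For $p\preceq q\preceq q'$ and any reduced action $U$,
\begin{equation}\label{e:triangle}
V_p(q')\ge V_p(q)+V_q(q'),\qquad U(q')\ge U(q)+V_q(q').
\end{equation}
The first is an equality when $q$ lies on a maximizing path from $p$ to $q'$. The second follows by applying \eqref{e:reduced} along a path. Deleting the last $k-1$ jumps of a path, or appending $k-1$ jumps at time $y$, shows that for $p\preceq(y,k)$,
\begin{equation}\label{e:lines}
V_p(y,1)\le V_p(y,k)\le V_p(y,1)+G(y,k).
\end{equation}
Finally, the quadrangle inequality \citep[Proposition 3.8]{DOV} says that for $z\le z'$ and $k\le m$,
\begin{equation}\label{e:quad}
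y\mapsto V_{(z',m)}(y,k)-V_{(z,m)}(y,k)\quad\text{is nondecreasing on }[z',\infty).
\end{equation}

\subsection{Probabilistic inputs}

For $x\ge0$ let $D_x(y)=\cS(x,y)-\cS(0,y)$. In the coupling of \citet{DOV}, the following hold almost surely.
\begin{itemize}
\item[(P1)] $\cS$ is continuous and $\cS(0,\cdot)=\cA(\cdot,1)$. For all $x>0$ and $y,y'\in\R$, with $p_m=(-\sqrt{m/(2x)},m)$,
$$V_{p_m}(y',1)-V_{p_m}(y,1)\to D_x(y')-D_x(y).$$
\item[(P2)] For some $C<\infty$ and all $x,y$, we have $|\cS(x,y)+(x-y)^2|\le C\log^2(2+|x|+|y|)$.
\item[(P3)] For every $k$, $\liminf_{y\to-\infty}g_k(y)=\liminf_{y\to\infty}g_k(y)=0$.
\item[(P4)] For every $R\in\N$, the function $x\mapsto\cS(x,R)-\cS(x,-R)$ is locally constant on a dense open set.
\end{itemize}
Property (P1) defines the coupling, and (P2) is \citet[Corollary 10.7]{DOV}; both are recalled in this form in \citet[Section 4]{VW}. For (P3), the process $g_k$ is stationary and ergodic \citep[Theorem 1.6]{CS}, and $\mathbb P(g_k(0)<\eps)>0$ for every $\eps>0$ by the Brownian Gibbs property \citep{CH}. For (P4), the set where $\cS(R,\cdot)-\cS(-R,\cdot)$ is not locally constant has Hausdorff dimension $1/2$ \citep{BasuGH,BatesGH}, and $\cS$ has the same law as $(x,y)\mapsto\cS(-y,-x)$. We use (P4) only for Corollary~\ref{c:unique}.

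We fix a realization satisfying (P1)--(P4). All further arguments about $\cA$ are deterministic. By (P2),
\begin{align}
(D_{x'}(y)-D_x(y))/y&\to2(x'-x)&&\text{as }|y|\to\infty,\label{e:slope}\\
D_x(y')-D_x(y)&\to\infty&&\text{as }x\to\infty,\text{ for }y<y'.\label{e:steep}
\end{align}

Say that $p_n=(z_n,m_n)$ has {\bf direction} $x\in[0,\infty]$ if $m_n\to\infty$ and $m_n/(2(z_n\wedge0)^2)\to x$, with the convention $1/0=\infty$. Any sequence with $m_n\to\infty$ has a subsequence with a direction. A finite direction forces $z_n\to-\infty$.

\begin{lemma}\label{l:top}
Let $p_n=(z_n,m_n)$ have direction $x$, let $y<y'$, and suppose that $z_n\le y$ for large $n$.
\begin{itemize}
\item[(i)] If $x<\infty$, then $V_{p_n}(y',1)-V_{p_n}(y,1)\to D_x(y')-D_x(y)$.
\item[(ii)] If $x=\infty$, then $V_{p_n}(y',k')-V_{p_n}(y,k)\to\infty$ for all $k,k'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_n=V_{p_n}(y',1)-V_{p_n}(y,1)\ge0$. If $0<x'<x$, then $z_n\ge-\sqrt{m_n/(2x')}$ for large $n$. So \eqref{e:quad} and (P1) give $\liminf d_n\ge D_{x'}(y')-D_{x'}(y)$. In the same way, $\limsup d_n\le D_{x'}(y')-D_{x'}(y)$ if $x<x'<\infty$. Letting $x'\to x$ proves (i); for $x=0$ the lower bound is $d_n\ge0$. If $x=\infty$, then $d_n\to\infty$ by \eqref{e:steep}. By \eqref{e:lines}, the difference in (ii) is at least $d_n-G(y,k)$.
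\end{proof}

\subsection{Optimal sequences and walls}

Let $T$ be an action and $U=T-\cA$. Since $U$ is nondecreasing in $y$ and $T$ is nonincreasing in $k$, the limits $c_k$ and $b(y)$ in \eqref{e:inverse} exist in $[-\infty,\infty]$.

\begin{lemma}\label{l:decomp}
The sequence $c_k$ is nonincreasing. For $q=(y,k)$ and $m\ge k$,
\begin{equation}\label{e:decomp}
U(q)=c_k\vee\sup_{z\le y}\bigl(U(z,m)+V_{(z,m)}(q)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Sending the left endpoint in \eqref{e:reduced} to $-\infty$ gives
\begin{equation}\label{e:onestep}
U(y,k)=c_k\vee\sup_{z\le y}\bigl(U(z,k+1)-g_k(z)\bigr).
\end{equation}
By (P3) the right side is at least $c_{k+1}$ for every $y$, so $c_k\ge c_{k+1}$. Now iterate \eqref{e:onestep} down to line $m$. The terms involving $c_j$ with $j>k$ are at most $c_k$, so we get ``$\le$'' in \eqref{e:decomp}. The reverse inequality follows from \eqref{e:triangle}.
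\end{proof}

Suppose that $c_k<U(q)<\infty$. By \eqref{e:decomp} there are points $p_m=(z_m,m)\preceq q$, $m\ge k$, with $U(p_m)$ finite and $U(p_m)+V_{p_m}(q)\to U(q)$. We call this an {\bf optimal sequence} for $(U,q)$. By \eqref{e:triangle},
\begin{equation}\label{e:optimal}
U(q')-U(q)\ge\limsup_m\bigl[V_{p_m}(q')-V_{p_m}(q)\bigr]
\end{equation}
along any subsequence on which $p_m\preceq q'$.

\begin{lemma}\label{l:wall}
For every action $T$ and every $q=(y,k)$, the following hold.
\begin{itemize}
\item[(i)] If an optimal sequence for $(U,q)$ has a subsequence with direction $\infty$, then $T=+\infty$ on $(y,\infty)\times\N$.
\item[(ii)] The function $b$ is a wall. In particular, $b\equiv-\infty$ if $T(\cdot,1)<\infty$ everywhere.
\item[(iii)] $T(y,k)=T(y-,k)\vee b(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{e:optimal} and Lemma~\ref{l:top}(ii).

For (ii), suppose $b(y)>-\infty$. The sequence $p_m=(y,m)$ has direction $\infty$, and $U(p_m)+V_{p_m}(y,1)=T(y,m)-\cA(y,1)$. For $y'>y$ and $m\ge k'$, \eqref{e:triangle} therefore gives
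$$U(y',k')\ge b(y)-\cA(y,1)+V_{p_m}(y',k')-V_{p_m}(y,1).$$
The right side tends to $\infty$ by Lemma~\ref{l:top}(ii). As $k'$ is arbitrary, $b(y')=\infty$.

For (iii), apply \eqref{e:reduced} on $[y-\eps,y]$. The supremum there lies between $U(y,k+1)-g_k(y)$ and $U(y,k+1)-\min_{[y-\eps,y]}g_k$. Letting $\eps\to0$ gives $T(y,k)=T(y-,k)\vee T(y,k+1)$. Since $T(y-,j)$ is nonincreasing in $j$, iteration gives $T(y,k)=T(y-,k)\vee T(y,m)$ for all $m>k$. Now let $m\to\infty$.
\end{proof}

\section{Convergence to Busemann functions}\label{s:busemann}

The purpose of this section is to prove the following proposition, which contains \eqref{e:Tx}. Write $\hat V_p=V_p-V_p(0,1)$.

\begin{proposition}\label{p:busemann}
There are actions $T^x=U^x+\cA$, $x\ge0$, with $U^0=0$ and the following properties.
\begin{itemize}
\item[(i)] $D_x(y)\le U^x(y,k)\le D_x(y)+G(y,k)$. In particular, $T^x(\cdot,1)=\cS(x,\cdot)$.
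\item[(ii)] If $x>0$, then $U^x(y,k)\to-\infty$ as $y\to-\infty$, and for each $q$ every optimal sequence for $(U^x,q)$ has direction $x$.
\item[(iii)] If $p_n$ has direction $x<\infty$, then $\hat V_{p_n}\to U^x-D_x(0)$ pointwise.
\item[(iv)] $U^x(y,k)$ is continuous in $y$ and in $x$.
\item[(v)] For each $(y,k)$, we have $0\le\cS(x,y)-T^x(y,k)\to0$ as $x\to\infty$.
\end{itemize}
\end{proposition}

The key step is to trap the difference of two last passage values on any line between two of its values on the top line.

\begin{lemma}\label{l:trap}
Let $p_n=(z_n,m_n)$ and $p_n'=(z_n',m_n)$ both have direction $x\in(0,\infty)$. Then $\Delta_n:=\hat V_{p_n'}-\hat V_{p_n}\to0$ pointwise on $\R\times\N$.
\end{lemma}

\begin{proof}
Exchanging $p_n$ and $p_n'$ where needed, assume $z_n\le z_n'$. Fix $(y,k)$. Since $x>0$, by \eqref{e:slope} there is $y'>y$ with $D_x(y')-D_x(y)>G(y,k)$. We claim that for large $n$,
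\begin{equation}\label{e:trap}
\Delta_n(y,1)\le\Delta_n(y,k)\le\Delta_n(y',1).
\end{equation}
This suffices, because the outer terms tend to $0$ by Lemma~\ref{l:top}(i).

Let $r=(s,k)$ lie on a maximizing path from $p_n'$ to $(y,1)$. Then \eqref{e:triangle} gives $\Delta_n(y,1)\le\Delta_n(r)$. Since $z_n'\le s\le y$, \eqref{e:quad} gives $\Delta_n(r)\le\Delta_n(y,k)$.

Next let $r=(s,k)$ lie on a maximizing path from $p_n$ to $(y',1)$. By Lemma~\ref{l:top}(i), the choice of $y'$ and \eqref{e:lines}, for large $n$ we have
$$V_{p_n}(s,k)\ge V_{p_n}(y',1)>V_{p_n}(y,1)+G(y,k)\ge V_{p_n}(y,k).$$
Hence $s>y$. Now \eqref{e:quad} and \eqref{e:triangle} give $\Delta_n(y,k)\le\Delta_n(r)\le\Delta_n(y',1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:busemann}]
{\bf Construction and (i).} The function $U^0=0$ satisfies \eqref{e:reduced}. For $x>0$ we pass to a limit in the recursion, as in \citet[Proposition 3.1]{VW}. Let $p_n=(-\sqrt{n/(2x)},n)$ and $W_n=\hat V_{p_n}+D_x(0)$. By (P1) and \eqref{e:lines}, a subsequence of $W_n$ converges on $\Q\times\N$ to a function $W$ obeying the bounds in (i). Set
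$$U^x(y,k)=\inf\{W(r,k):r\in\Q,\ r>y\}.$$
This function is nondecreasing and right continuous in $y$, and it satisfies (i).

The inequality $W_n(z,k)\ge W_n(z,k+1)-g_k(z)$ passes to $U^x$. Together with monotonicity it gives ``$\ge$'' in \eqref{e:reduced}. Along the subsequence, monotonicity also gives $\limsup W_n(s_n,k+1)\le U^x(s,k+1)$ whenever $s_n\to s$. Hence for rational $r<r'$,
$$W(r',k)\le W(r,k)\vee\sup_{z\in[r,r']}\bigl(U^x(z,k+1)-g_k(z)\bigr).$$
Letting $r\downarrow y$ and $r'\downarrow y'$ gives ``$\le$'' in \eqref{e:reduced}. So $T^x$ is an action.

\smallskip\noindent{\bf Proof of (ii).} By \eqref{e:slope}, $U^x$ has $c_1=-\infty$, so all its $c_k$ equal $-\infty$ by Lemma~\ref{l:decomp}. Let $q=(y,k)$, and suppose that a subsequence of an optimal sequence has direction $x'$. Lemma~\ref{l:wall}(i) shows that $x'<\infty$. By \eqref{e:optimal}, \eqref{e:lines} and Lemma~\ref{l:top}(i), for all $y'\in\R$,
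$$D_x(y')-U^x(q)\ge D_{x'}(y')-D_{x'}(y)-G(y,k).$$
Thus $D_{x'}-D_x$ is bounded above, and \eqref{e:slope} forces $x'=x$.

\smallskip\noindent{\bf Proof of (iii).} Let $p_n=(z_n,m_n)$ have direction $x>0$, and fix $q,q'$. Take an optimal sequence $(r_m)$ for $(U^x,q)$. By (ii), Lemma~\ref{l:trap} applies to $p_n$ and $r_{m_n}$. With \eqref{e:optimal} it gives
$$\limsup_n\,[V_{p_n}(q')-V_{p_n}(q)]\le U^x(q')-U^x(q).$$
Exchanging $q$ and $q'$ gives the matching lower bound.

If $x=0$, use $V_p(y,1)\le V_p(y,k)\le V_p(y',1)-V_{(y,k)}(y',1)$ for $y'>y$. By Lemma~\ref{l:top}(i), all limit points of $\hat V_{p_n}(y,k)$ lie in $[0,-V_{(y,k)}(y',1)]$. By (P3) and \eqref{e:V}, the right endpoint tends to $0$ as $y'\to\infty$.

\smallskip\noindent{\bf Proof of (iv).} The action $T^x$ is right continuous in $y$ by construction, and left continuous by Lemma~\ref{l:wall}(ii) and (iii). Now fix $q$ and let $x_j\to x$. By (iii), we can choose $p_j=(z_j,m_j)$ with $z_j<0$ and $m_j\ge j$ such that
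$$|m_j/(2z_j^2)-x_j|<1/j,\qquad|\hat V_{p_j}(q)+D_{x_j}(0)-U^{x_j}(q)|<1/j.$$
The sequence $p_j$ has direction $x$, so (iii) gives $U^{x_j}(q)\to U^x(q)$.

\smallskip\noindent{\bf Proof of (v).} Fix $\eps>0$. By \eqref{e:decomp}, for $x>0$ we have $D_x(y)=\sup_{z\le y}(U^x(z,k)+V_{(z,k)}(y,1))$. The terms with $z\le y-\eps$ are at most $D_x(y-\eps)+G(y-\eps,k)$, which is below $D_x(y)-1$ for large $x$ by \eqref{e:steep}. The other terms are at most $U^x(y,k)+V_{(y-\eps,k)}(y,1)$. So for large $x$,
$$0\le\cS(x,y)-T^x(y,k)=D_x(y)+G(y,k)-U^x(y,k)\le G(y,k)+V_{(y-\eps,k)}(y,1).$$
The right side tends to $0$ with $\eps$, by \eqref{e:V} and the continuity of the gaps.
\end{proof}

\section{Classification of Airy line ensemble actions}\label{s:airy}

In Subsection~\ref{s:main} we deduce Theorem~\ref{t:main} and Corollary~\ref{c:unique} from two propositions, one for each direction of the bijection. The propositions are proved in Subsection~\ref{s:props}.

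\subsection{Proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proposition}\label{p:onto}
If $T\not\equiv+\infty$ is an action, then \eqref{e:inverse} defines boundary data, and \eqref{e:main} holds.
\end{proposition}

\begin{proposition}\label{p:into}
If $(f,c,b)$ is boundary data, then \eqref{e:main} defines an action $T\not\equiv+\infty$, and \eqref{e:inverse} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the two propositions, the maps \eqref{e:main} and \eqref{e:inverse} are well defined and inverse to each other.
\end{proof}

Suppose that $f\in\uc_+$ and that $\cS(f,\cdot)$ is real-valued. By \eqref{e:steep},
$$f(x)+\cS(x,y)\le\cS(f,y+1)+\cS(x,y)-\cS(x,y+1)\to-\infty\qquad\text{as }x\to\infty.$$
So $f$, together with $c_k\equiv f(0)$ and $b\equiv-\infty$, is boundary data. We denote the corresponding action by $T_f$. Its top line is $\cS(f,\cdot)$.

\begin{proof}[Proof of Corollary~\ref{c:unique}]
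Let $h=T(\cdot,1)$ be real-valued, and let $(f,c,b)$ be the boundary data of $T$. Then $b\equiv-\infty$ and $c_1<\infty$. Hence $h=\cS(f_1,\cdot)$, where $f_1(0)=c_1$ and $f_1=f$ on $(0,\infty)$. The set $E=\{f_1>-\infty\}$ is nonempty.

For $x_0\in E$ we have $h\ge f_1(x_0)+\cS(x_0,\cdot)$. By (P2), it follows that \eqref{e:growth} holds if and only if $E=\{x\}$. If $E=\{x\}$ with $x>0$, then $c\equiv-\infty$ and $T=T^x+f(x)$. So (b) and (c) are equivalent. They imply (a), because both (b) and the constant $C$ can be read from the top line. If $E=\{0\}$, then $T(y,k)=\cA(y,k)+c_k$. This gives the last assertion. In this case (a) fails, since $c_2,c_3,\dots$ can be changed.

It remains to show that (a) fails when $E$ contains two points $x_1<x_2$. Let
$$f^*(x)=\inf_{y\in\R}\,[h(y)-\cS(x,y)].$$
Then $f^*\in\uc_+$, $f^*\ge f_1$ and $\cS(f^*,\cdot)\le h$, so $\cS(f^*,\cdot)=h$. Fix a nondegenerate compact interval $I\subset(x_1,x_2)$. By (P2), $h(y)-\cS(x,y)\to\infty$ as $|y|\to\infty$, uniformly in $x\in I$. So there is $R\in\N$ such that for all $x\in I$ the infimum is attained in $[-R,R]$. In particular, $f^*$ is finite on $I$.

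By (P4), $\cS(x,R)-\cS(x,-R)$ is constant on some $[\alpha,\beta]\subset I$ with $\alpha<\beta$. Let $\alpha\le x\le x'\le\beta$. The function $\cS(x',\cdot)-\cS(x,\cdot)$ is nondecreasing by \eqref{e:quad} and (P1), so it is constant on $[-R,R]$. By the choice of $R$, its value there is $f^*(x)-f^*(x')$. Consequently, for all $x\in[\alpha,\beta]$,
$$f^*(x)+\cS(x,y)\le\begin{cases}f^*(\alpha)+\cS(\alpha,y),&y\le R,\\ f^*(\beta)+\cS(\beta,y),&y\ge-R.\end{cases}$$
Let $f^{**}\in\uc_+$ equal $-\infty$ on $(\alpha,\beta)$ and $f^*$ elsewhere. Then $T_{f^*}$ and $T_{f^{**}}$ both have top line $h$. They are different by Theorem~\ref{t:main}.
\end{proof}

\subsection{Proofs of Propositions~\ref{p:onto} and \ref{p:into}}\label{s:props}

Note first that $\cA(y,k)+c_k$ is an action whenever $c$ is nonincreasing, by \eqref{e:reduced}. Every wall $b$, viewed as a function of $(y,k)$, is an action too. Indeed, the term $z=y'$ in \eqref{e:action} equals $b(y')$, and all other terms are $-\infty$ unless $b(y')=+\infty$. So the right side of \eqref{e:main} is a supremum of actions, and hence an action.

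\begin{proof}[Proof of Proposition~\ref{p:onto}]
By Proposition~\ref{p:busemann}(iv), $f$ is an infimum of continuous functions of $x$, so it is upper semicontinuous. Since $T\not\equiv+\infty$, we have $f<\infty$ and $b\not\equiv+\infty$. By Lemma~\ref{l:decomp}, $c_k$ decreases to $\inf U=f(0)$. By Lemma~\ref{l:wall}, $b$ is a wall. Proposition~\ref{p:busemann}(v) gives, for every $(y,k)$,
$$\limsup_{x\to\infty}\,[f(x)+\cS(x,y)]=\limsup_{x\to\infty}\,[f(x)+T^x(y,k)]\le T(y,k).$$
Letting $k\to\infty$ shows that $(f,c,b)$ is boundary data.

Let $\tilde T$ be the right side of \eqref{e:main}. The definitions give $\tilde T\le T$. To prove the reverse inequality at $q=(y,k)$, let $a\in(-\infty,\infty]$ be the location of the jump of $b$. If $y>a$, then $\tilde T(q)=+\infty$.

Suppose that $y<a$. We may assume $U(q)>c_k$. By \eqref{e:decomp} we then have $U(q)\le U(y,m)$ for all $m\ge k$. Since $b(y)=-\infty$, this shows $U(q)<\infty$. So there is an optimal sequence for $(U,q)$. Take a subsequence with a direction $x$. As $y<a$, Lemma~\ref{l:wall}(i) shows that $x<\infty$. Now \eqref{e:optimal} and Proposition~\ref{p:busemann}(iii) give
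$$U(q')-U(q)\ge U^x(q')-U^x(q)\qquad\text{for all }q'.$$
In other words, the infimum defining $f(x)$ is attained at $q$. Hence $T(q)=f(x)+T^x(q)\le\tilde T(q)$.

Finally, let $y=a$. As $\tilde T$ is an action, the previous case gives $\tilde T(a,k)\ge\tilde T(a-,k)=T(a-,k)$. Also $\tilde T(a,k)\ge b(a)$. Lemma~\ref{l:wall}(iii) now gives $\tilde T(a,k)\ge T(a,k)$.
\end{proof}

The next proof uses a form of Dini's theorem. Let $\phi_1\ge\phi_2\ge\cdots$ be upper semicontinuous, and suppose that $\{\phi_1\ge\lambda\}$ is compact for all real $\lambda$. Then
\begin{equation}\label{e:dini}
\lim_n\,\sup_x\phi_n(x)=\sup_x\,\lim_n\phi_n(x).
\end{equation}
Indeed, for $\lambda$ below the left side, the sets $\{\phi_n\ge\lambda\}$ are compact, nested and nonempty.

\begin{proof}[Proof of Proposition~\ref{p:into}]
We have seen that $T$ is an action. Let $U=T-\cA$. Fix $y_0$ with $b(y_0)=-\infty$. By the definition of boundary data, $F(x)=f(x)+D_x(y_0)$ tends to $-\infty$ as $x\to\infty$. So the sets $\{F\ge\lambda\}$ are compact.

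\smallskip\noindent{\bf Recovering $c$.} For $y\le y_0$ we have $U(y,k)=c_k\vee\sup_x[f(x)+U^x(y,k)]$. By Proposition~\ref{p:busemann}, the function in brackets is upper semicontinuous in $x$ and at most $F(x)+G(y_0,k)$. As $y\to-\infty$, it decreases to $-\infty$ for $x>0$, and it equals $f(0)$ for $x=0$. By \eqref{e:dini}, $U(y,k)\to c_k\vee f(0)=c_k$. It follows that $\inf(T-T^0)=\inf_kc_k=f(0)$, and that $T\not\equiv+\infty$.

\smallskip\noindent{\bf Recovering $b$.} Fix $y$. By Lemma~\ref{l:wall}(ii), $T^x(y,k)\downarrow-\infty$ as $k\to\infty$ for every $x\ge0$. In particular $\cA(y,k)+c_k\to-\infty$. By \eqref{e:dini}, also $\sup_{x\le L}[f(x)+T^x(y,k)]\to-\infty$ for each $L<\infty$. Since $T^x(y,k)\le\cS(x,y)$, we get
$$b(y)\le\lim_{k\to\infty}T(y,k)\le b(y)\vee\sup_{x>L}\,[f(x)+\cS(x,y)].$$
As $L\to\infty$ the right side tends to $b(y)$, by the definition of boundary data.

\smallskip\noindent{\bf Recovering $f$.} Fix $x>0$. Clearly $T-T^x\ge f(x)$. Let $p_m=(z_m,m)$ be an optimal sequence for $(U^x,(0,1))$. It suffices to prove that
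\begin{equation}\label{e:recover}
\limsup_{m\to\infty}\,[U(p_m)-U^x(p_m)]\le f(x).
\end{equation}
The sequence has direction $x$ by Proposition~\ref{p:busemann}(ii). By optimality and Lemma~\ref{l:top}(i), for every $y$,
$$\eps_m(y):=D_x(y)-U^x(p_m)-V_{p_m}(y,1)\to0.$$
Once $z_m\le y$, \eqref{e:triangle} gives $U^{x'}(p_m)\le D_{x'}(y)-V_{p_m}(y,1)$. Therefore
\begin{equation}\label{e:separate}
U^{x'}(p_m)-U^x(p_m)\le D_{x'}(y)-D_x(y)+\eps_m(y)\qquad\text{for all }x'\ge0,
\end{equation}
with an error that does not depend on $x'$.

Taking $x'=0$ and $y$ large shows that $U^x(p_m)\to\infty$. So $c_m-U^x(p_m)\to-\infty$. Moreover, $b(z_m)=-\infty$ for large $m$. Thus only the first term of \eqref{e:main} matters in \eqref{e:recover}. Applying \eqref{e:separate} at finitely many points $y$, we bound the left side of \eqref{e:recover}, for each $n$, by $\sup_{x'\ge0}\phi_n(x')$, where
$$\phi_n(x')=f(x')+\min_{j\in\mathbb Z,\,|j|\le n}\bigl[D_{x'}(y_0+j)-D_x(y_0+j)\bigr].$$
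These functions are upper semicontinuous and at most $F-D_x(y_0)$. We have $\phi_n(x)=f(x)$, while $\phi_n(x')\downarrow-\infty$ for $x'\ne x$ by \eqref{e:slope}. Now \eqref{e:dini} gives \eqref{e:recover}.
\end{proof}

\section{KPZ line ensemble actions}\label{s:kpz}

In this section we prove Theorem~\ref{t:kpz}. We use two almost sure properties of the continuous functions $\cH$ and $\cS_t$.
\begin{itemize}
\item[(K1)] $\cS_t(0,\cdot)=\cH(\cdot,1)$, and for all $x>0$ and $y,y'\in\R$, with $p_m=(-mt/x,m)$,
$$\cH(p_m\Rightarrow(y',1))-\cH(p_m\Rightarrow(y,1))\to\cS_t(x,y')-\cS_t(x,y).$$
\item[(K2)] For some $C<\infty$ and all $x,y$, we have $|\cS_t(x,y)+(x-y)^2/(2t)|\le C\log(2+|x|+|y|)$.
\end{itemize}
The coupling (K1) is from \citet[Section 1.5]{Wu}. It is stated there as a conjecture, and the current version of that paper proves it. Property (K2) restates the polynomial upper and lower bounds on the ratio of $e^{\cS_t}$ to the heat kernel in \citet[Section 3]{AJRS}. We fix a realization with both properties, and set
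$$e_x(y)=e^{\cS_t(x,y)-\cS_t(0,y)},\qquad w_k(y)=e^{\cH(y,k+1)-\cH(y,k)},\qquad u_k(y)=e^{T(y,k)-\cH(y,k)}.$$
Then \eqref{e:polymer} becomes the following system for functions $u_k:\R\to[0,\infty]$:
\begin{equation}\label{e:system}
u_k(y')=u_k(y)+\int_y^{y'}w_k(z)u_{k+1}(z)\,dz,\qquad y<y',\ k\in\N.
\end{equation}
In a solution, each $u_k$ is nondecreasing and satisfies $u_k(y)=u_k(-\infty)+\int_{-\infty}^yw_ku_{k+1}$. In particular, it is left continuous. For $\delta>0$ we also have
\begin{equation}\label{e:apriori}
u_{k+1}(y)\int_y^{y+\delta}w_k(z)\,dz\le u_k(y+\delta).
\end{equation}
So if $u_1$ is finite on $(-\infty,a)$, then all $u_k$ are finite and continuous there, and $u_{k+1}=u_k'/w_k$. Thus $u_1$ determines $u$ on $(-\infty,a)$, as in \citet[Lemma 3.6]{VW}.

\subsection{Partition functions}

Let $K_1(z,y)=\mathbf 1_{\{z\le y\}}$ and
\begin{equation}\label{e:K}
K_{m+1}(z,y)=\int_z^\infty w_m(s)K_m(s,y)\,ds=\int_{z\le s_m\le\dots\le s_1\le y}\ \prod_{j=1}^mw_j(s_j)\,ds_1\cdots ds_m.
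\end{equation}
The free energy is the logarithm of the integral of $e^{\text{length}}$ over jump times. As in \eqref{e:V}, for $z<y$ we get
\begin{equation}\label{e:KH}
\log K_m(z,y)=\cH((z,m)\Rightarrow(y,1))+\cH(z,m)-\cH(y,1).
\end{equation}
For $z\le z'$ and $y\le y'$,
\begin{equation}\label{e:TP}
K_m(z,y)K_m(z',y')-K_m(z,y')K_m(z',y)\ge0.
\end{equation}
This is clear for $m=1$. The left side for $m+1$ is the integral, against $w_m(s)w_m(s')$ over $z\le s\le z'\le s'$, of the left side for $m$ at $(s,s')$. So \eqref{e:TP} follows by induction.

Given a base point $y_0$, define $R_m(0,y)=1$ and, for $x>0$,
$$R_m(x,y)=\frac{K_m(y_0-mt/x,\,y)}{K_m(y_0-mt/x,\,y_0)}.$$
Let $R(x,y)=e_x(y)/e_x(y_0)$ for $x\ge0$. By (K2), $R(x,y)\to0$ as $x\to\infty$ when $y<y_0$.

\begin{lemma}\label{l:kernel}
The following hold.
\begin{itemize}
\item[(i)] For each $y$, $R_m(\cdot,y)\to R(\cdot,y)$ locally uniformly on $[0,\infty)$. For $y\le y_0$, the function $R_m(\cdot,y)$ is nonincreasing with values in $[0,1]$.
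\item[(ii)] $K_m(-\infty,y)=\infty$ for all $m\ge2$ and all $y$.
\item[(iii)] For each $x\ge0$, there is a unique solution $u^x$ of \eqref{e:system} with $u_1^x=e_x$. The functions $u_k^x(y)$ are Borel in $(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{e:TP} and the monotonicity of $K_m(z,\cdot)$, the function $R_m(\cdot,y)$ is nonincreasing on $[0,\infty)$ for $y\le y_0$ and nondecreasing for $y\ge y_0$. If $0<x'<x<x''$, then $y_0-mt/x$ lies between $-mt/x'$ and $-mt/x''$ for large $m$. So (K1), \eqref{e:KH}, \eqref{e:TP} and the continuity of $R$ give $R_m(x,y)\to R(x,y)$. This also holds at $x=0$. Pointwise convergence of monotone functions to a continuous limit is locally uniform.

(ii) Suppose that $K_j(-\infty,y)<\infty$ for some $j\ge2$, and fix $y'>y$. By \eqref{e:K}, $K_j(z,y')\ge K_j(z,y)+K_j(y,y')$ for $z\le y$. Hence there is $\delta>0$ with $K_j(z,y')\ge(1+\delta)K_j(z,y)$ for all $z$. By \eqref{e:K}, the same inequality holds for every $K_m$ with $m\ge j$. Then (K1) gives $e_x(y')\ge(1+\delta)e_x(y)$ for all $x>0$. Letting $x\to0$ contradicts $e_0\equiv1$.

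(iii) Take $u^0=(1,0,0,\dots)$. For $x>0$, let $z=-mt/x$. On $[z,\infty)$, define $v_m=e_x(0)/K_m(z,0)$ and $v_k(y)=\int_z^yw_kv_{k+1}$ for $k<m$. As $m\to\infty$, (K1) gives $v_1\to e_x$ pointwise. By \eqref{e:apriori}, each $v_k$ is locally bounded, and hence locally Lipschitz, uniformly for large $m$. Any subsequential locally uniform limit solves \eqref{e:system}. Uniqueness and measurability follow from $u^x_{k+1}=(u_k^x)'/w_k$.
\end{proof}

We let $T_t^x(y,k)=\cH(y,k)+\log u_k^x(y)$. This proves the first assertion of Theorem~\ref{t:kpz}.

\subsection{Proof of Theorem~\ref{t:kpz}}

Let $u$ be a solution with $u_1(y_0)<\infty$. Define the measure $\nu_m[u]$ on $[0,\infty)$ as $u_1(-\infty)\delta_0$ plus the image of
$$\mathbf 1_{\{z<y_0\}}K_m(z,y_0)\,w_m(z)\,u_{m+1}(z)\,dz$$
under $z\mapsto mt/(y_0-z)$. It depends only on the restriction of $u$ to $(-\infty,y_0)$.

\begin{lemma}\label{l:nu}
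The measures $\nu_m[u]$ have mass $u_1(y_0)$ and are tight. Every subsequential weak limit $\nu$ satisfies $\int R(x,y)\,\nu(dx)\le u_1(y)$ for all $y$, with equality for $y\le y_0$.
\end{lemma}

\begin{proof}
We claim that for all $m$ and $y$,
\begin{equation}\label{e:taylor}
u_1(y)=u_1(-\infty)+\int_\R K_m(z,y)\,w_m(z)\,u_{m+1}(z)\,dz.
\end{equation}
This holds for $m=1$. Substitute $u_{m+1}(z)=u_{m+1}(-\infty)+\int_{-\infty}^zw_{m+1}u_{m+2}$ and use Tonelli's theorem. We obtain the formula for $m+1$ with the extra term $u_{m+1}(-\infty)K_{m+1}(-\infty,y)$. Since $u_1(y_0)<\infty$, Lemma~\ref{l:kernel}(ii) forces $u_{m+1}(-\infty)=0$. This proves the claim.

By \eqref{e:taylor}, $\int R_m(x,y)\,\nu_m[u](dx)\le u_1(y)$, with equality for $y\le y_0$. Taking $y=y_0$ gives the mass. For $y<y_0$ and $L>0$ we get
$$(1-R_m(L,y))\,\nu_m[u]([L,\infty))\le u_1(y_0)-u_1(y).$$
Let $m\to\infty$, then $L\to\infty$, and then $y\uparrow y_0$. Since $u_1$ is left continuous, this proves tightness. The statements about $\nu$ now follow from Lemma~\ref{l:kernel}(i), using $0\le R_m\le1$ for $y\le y_0$ and $R_m\ge0$ for $y>y_0$.
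\end{proof}

\begin{lemma}\label{l:invert}
Suppose that $\int e_x(y_0)\,\mu(dx)<\infty$. Then $u^\mu=\int u^x\mu(dx)$ solves \eqref{e:system}, and $\nu_m[u^\mu]$ converges weakly to $e_x(y_0)\,\mu(dx)$.
\end{lemma}

\begin{proof}
The first claim is Tonelli's theorem. Let $\nu$ be a subsequential limit of $\nu_m[u^x]$. By Lemma~\ref{l:nu},
$$\int\frac{e_{x'}(y)}{e_x(y)}\,\frac{\nu(dx')}{e_{x'}(y_0)}\le1\qquad\text{for all }y.$$
By (K2), the first ratio tends to $\infty$ as $y\to\infty$ if $x'>x$, and as $y\to-\infty$ if $x'<x$. Fatou's lemma shows that $\nu$ is concentrated at $x$. Hence $\nu_m[u^x]\to e_x(y_0)\delta_x$.

By dominated convergence, $u_1^\mu(-\infty)=\int u_1^x(-\infty)\mu(dx)=\mu(\{0\})$. Therefore $\nu_m[u^\mu]=\int\nu_m[u^x]\,\mu(dx)$. Since $\nu_m[u^x]$ has mass $e_x(y_0)$, another application of dominated convergence proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kpz}]
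Given $(\mu,a)$, the function \eqref{e:kpz} satisfies \eqref{e:polymer}. For $y'\le a$ this follows from Lemma~\ref{l:invert}, and for $y'>a$ both sides are infinite. We recover $a$ as $\sup\{y:T(y,1)<\infty\}$, and we recover $\mu$ from Lemma~\ref{l:invert} with any $y_0<a$. So the map is injective. Removing the atom $\mu(\{0\})\delta_0$ in Lemma~\ref{l:invert}, multiplying by $e^{\cH(y_0,1)}$ and using \eqref{e:KH} gives the inversion formula.

For surjectivity, let $u$ be a solution with $a:=\sup\{y:u_1(y)<\infty\}>-\infty$. Fix $y_0<a$, take $\nu$ from Lemma~\ref{l:nu}, and let $\mu(dx)=\nu(dx)/e_x(y_0)$. Then $u_1=u_1^\mu$ on $(-\infty,y_0]$, so $u=u^\mu$ on $(-\infty,y_0)$. The measures obtained from two base points coincide, by Lemma~\ref{l:invert} applied at the smaller one. Thus $u=u^\mu$ on $(-\infty,a)$. If $a<\infty$, they also agree at $a$ by left continuity.

Finally, let $y>a$. If $u_{k+1}(y)<\infty$, then $u_k(y)\le u_k(y_0)+u_{k+1}(y)\int_{y_0}^yw_k<\infty$. Since $u_1(y)=\infty$, it follows that $u_k(y)=\infty$ for every $k$.
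\end{proof}

\section{Applications}\label{s:appl}

We return to the Airy line ensemble and record two consequences of the description of the lower lines.

\subsection{Infinite geodesics}

An infinite path ending at $q=(y,k)$ is given by times $y=s_{k-1}\ge s_k\ge s_{k+1}\ge\dots\ge-\infty$. It occupies $[s_j,s_{j-1}]\cap\R$ on line $j\ge k$. It is a {\bf geodesic} if $V_p(p'')=V_p(p')+V_{p'}(p'')$ for all of its points $p\preceq p'\preceq p''$. \citet[Corollary 4.7]{VW} show that geodesics ending on the top line have a direction in $[0,\infty]$. We show that the two extreme directions carry only trivial geodesics.

\begin{corollary}
Almost surely, every infinite geodesic is a horizontal half-line $(s_k=-\infty)$, or a vertical half-line $(s_j\equiv y)$, or has $m/(2s_m^2)\to x$ for some $x\in(0,\infty)$. In the last case its Busemann function is $T^x$, up to an additive constant.
\end{corollary}

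\begin{proof}
Suppose first that $s_m=-\infty$ for some $m$, and take the least such $m$. Then $V_{(s,m)}(q)$ is constant for $s\le s_{m-1}$, and it tends to $0$ as $s\to-\infty$ by (P3). Since the gaps are positive, $m=k$.

Otherwise let $p_m=(s_m,m)$, and suppose that the path is not vertical. Choose $j>k$ with $s_j<y$. For $m\ge j$, the difference $V_{p_m}(q)-V_{p_m}(p_j)$ equals the negative constant $V_{p_j}(q)$. So no subsequence has direction $0$, by Proposition~\ref{p:busemann}(iii), and none has direction $\infty$, by Lemma~\ref{l:top}(ii). For every $q'$, the difference $V_{p_m}(q')-V_{p_m}(q)$ is eventually nondecreasing in $m$ by \eqref{e:triangle}. Its limit is $U^x(q')-U^x(q)$ for each subsequential direction $x$. By \eqref{e:slope}, there is only one such $x$.
\end{proof}

\subsection{The extended Airy sheet}

The extended Airy sheet $\cS(\mathbf x,\mathbf y)$ is the maximal total length of disjoint paths from $(\mathbf x,0)$ to $(\mathbf y,1)$ in the directed landscape. We recall its description in \citet[Theorem 1.3]{DZ}. A parabolic path from $x\ge0$ to $y$ is a nonincreasing cadlag function $\pi:(-\infty,y]\to\N$ with $\pi(s)/(2s^2)\to x$ as $s\to-\infty$. If $L$ denotes the length of a finite path, its length is
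$$\|\pi\|=\cS(x,y)+\lim_{s\to-\infty}\bigl[L(\pi|_{[s,y]})-\cA((s,\pi(s))\to(y,1))\bigr].$$
Write $y^k=(y,\dots,y)\in\R^k$. In their coupling, for $0\le x_1\le\dots\le x_k$, the value $\cS(\mathbf x,y^k)$ is the supremum of $\sum_i\|\pi_i\|$ over parabolic paths $\pi_i$ from $x_i$ to $y$ with $\pi_1<\dots<\pi_k$ on $(-\infty,y)$. Moreover, $\cS(0^k,y^k)=\sum_{i\le k}\cA(y,i)$.

\begin{proposition}
In this coupling, almost surely, for all $x\ge0$, $y\in\R$ and $k\ge2$,
$$T^x(y,k)=\cS\bigl((0^{k-1},x),y^k\bigr)-\cS(0^{k-1},y^{k-1}).$$
\end{proposition}

\begin{proof}
The case $x=0$ is immediate, so let $x>0$ and $q=(y,k)$. In an admissible tuple, the first $k-1$ paths have total length at most $\cS(0^{k-1},y^{k-1})$. The last path satisfies $\pi_k\ge k$ on $(-\infty,y)$, so
\begin{equation}\label{e:lastpath}
L(\pi_k|_{[s,y]})\le\cA((s,\pi_k(s))\to q).
\end{equation}
By \eqref{e:Tx}, this gives $\|\pi_k\|\le T^x(q)$.

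To attain both bounds, take $\pi_i\equiv i$ on $(-\infty,y)$ for $i<k$. By (P3), $\|\pi_i\|=\cA(y,i)$. For the last path, put $s_{k-1}=y$, and for $j\ge k$ let $s_j$ maximize $U^x(\cdot,j+1)-g_j$ on $(-\infty,s_{j-1}]$. Maximizers exist by Proposition~\ref{p:busemann}(ii) and (iv). By \eqref{e:onestep}, every point $p=(s,m)$ of this path satisfies
$$U^x(q)=U^x(p)-\sum_{j=k}^{m-1}g_j(s_j)\le U^x(p)+V_p(q)\le U^x(q).$$
So equality holds in \eqref{e:lastpath}, and the points $(s_m,m)$ form an optimal sequence. By Proposition~\ref{p:busemann}(ii), the path is parabolic from $x$. Its length is therefore $T^x(q)$.
\end{proof}

Thus the $k$th line of the action $T_f$ is the KPZ evolution of $f$ in the presence of $k-1$ further disjoint paths from the origin, with their optimal total length subtracted. By Theorem~\ref{t:main}, these evolutions together determine $f$ in a given environment.

\end{document}
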